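# Decreasing diagrams: a universal form of completeness, and its equivalence with the axiom of choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endrullis, Ivanov and van Raamsdonk proved that every confluent abstract rewriting system has a decreasing labeling with three labels. We show that the system formed by the two lower labels can be prescribed in advance, up to contracting deterministic steps. For every uncountable cardinal κ we determine exactly which systems can be prescribed in all connected confluent systems of cofinality κ. In particular, every component has a decreasing three-labeling that contracts it onto a distributive lattice depending only on its cofinality. We also prove a converse: over ZF, completeness of decreasing diagrams is equivalent to the axiom of choice. Finally, completeness holds effectively for acyclic systems, but not for finite term rewriting systems.

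## 1. Introduction

### Definitions

An *abstract rewriting system* (ARS) is a nonempty set $A$ with a binary relation $\to$. We write $\to^=$, $\to^*$ and $\leftrightarrow^*$ for its reflexive, reflexive-transitive and equivalence closures. If $a\to^*b$, then $a$ *reaches* $b$, $b$ is a *reduct* of $a$, and $a$ is an *ancestor* of $b$. A *successor* is a one-step reduct.

An ARS is *directed* if any two elements have a common reduct, or equivalently, if it is connected and confluent. A subset is *cofinal* if every element reaches it. The *cofinality* of the ARS is the least size of a cofinal subset. For a directed ARS it is $1$ or infinite.

A *labeling* assigns to each step an element of a well-founded strict partial order. It is *decreasing* if for every peak $b\leftarrow_\alpha a\to_\beta c$ there is $d$ with
$$b\to_{<\alpha}^*\cdot\to_\beta^=\cdot\to^*_{<\alpha\,\cup\,<\beta}d,\qquad c\to_{<\beta}^*\cdot\to_\alpha^=\cdot\to^*_{<\alpha\,\cup\,<\beta}d .$$
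It is *conversion-decreasing* if every such peak satisfies the weaker condition
$$b\ \leftrightarrow^*_{<\alpha}\cdot\to^=_\beta\cdot\leftrightarrow^*_{<\alpha\,\cup\,<\beta}\cdot\leftarrow^=_\alpha\cdot\leftrightarrow^*_{<\beta}\ c. \tag{1}$$
Van Oostrom proved that either condition implies confluence [4, 6]. We work in ZFC, except in Theorem C.

### Previous results

Mano and van Oostrom showed that every countable confluent ARS has a decreasing labeling. Van Oostrom conjectured that this fails in general [5, Corollary 2.3.30 and Conjecture 2.3.31]. Endrullis, Klop and Overbeek [2] showed that two labels suffice in the countable case. Ivanov [3] showed that three labels suffice, and two do not, at cardinality $\aleph_1$. The best previous result is the following.

> **Theorem** (Endrullis, Ivanov and van Raamsdonk [1]). Every confluent ARS has a decreasing labeling with labels $0<1<2$.

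Their proof builds, in each component, a cofinal subsystem whose local peaks can be joined with at most one nondeterministic step on each side. For regular cofinality, and more generally for their "almost regular" systems, all pairs can be joined in this way. The remaining singular case uses a separate construction. The first two problems in [1, §7] ask how completeness depends on the axiom of choice, and when labelings are computable.

### New results

The number three cannot be lowered. We strengthen the theorem by controlling the whole structure of the labeling.

**Definition.** A *contraction* of $(A,\to)$ onto an ARS $(H,\Rightarrow)$ is a labeling of $A$ by $\{0,1,2\}$, together with a bijection $h\mapsto r_h$ from $H$ onto the $\to_0$-normal forms, such that:

* $\to_0$ is deterministic and terminating. We write $[a]$ for the unique $h$ with $a\to_0^*r_h$.
* Every 1-step starts at some $r_g$, and $(r_g\to_1 b)\mapsto(g,[b])$ is a bijection from the 1-steps onto the steps of $H$.

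Thus deleting the 2-steps and contracting the 0-steps leaves exactly $H$. No element of $A$ is discarded. We put ${\to_{01}}={\to_0}\cup{\to_1}$.

**Theorem A (strong completeness).** Every confluent ARS has a decreasing labeling with labels $0<1<2$ that has the following properties on each component $C$. Let $\kappa$ be the cofinality of $C$.

1. The labeling contracts $C$ onto an explicit ARS $D_\kappa$ that depends only on $\kappa$. The reachability order of $D_\kappa$ is a distributive lattice.
2. Every finite nonempty $X\subseteq C$ has a *least join* $j(X)$. This is a $\to_0$-normal form that is a common $\to_{01}$-reduct of $X$ and that $\to_{01}$-reduces to every other such normal form.
3. If $X$ consists of targets of 1-steps with a common source, then each $x\in X$ has a $\to_{01}$-reduction to $j(X)$ with at most one 1-step.
4. If $\kappa$ is uncountable, then for every finite nonempty $X$, each $x\in X$ has a $\to_{01}$-reduction to $j(X)$ with at most two 1-steps. One suffices if $\kappa$ is regular.

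The main addition is (1), from which the other properties follow. For pairs, and without leastness, [1] contains analogues of (3) and of the regular case of (4). A bound for pairs in the singular case can also be extracted from the proof of [1, Lemma 5.5].

Theorem A comes from an exact classification.

**Theorem B (universality).** Let $\kappa$ be an uncountable cardinal and $H$ an ARS. The following are equivalent.

1. Every directed ARS of cofinality $\kappa$ contracts onto $H$.
2. $H$ is acyclic, $|H|=\kappa$, every element has finitely many ancestors, and, if $\kappa$ is singular, every element has fewer than $\kappa$ successors.

One construction handles both regular and singular cardinals. It does not use the theorem of [1], so it also gives a short proof of that theorem. Section 4 shows that three labels are necessary at every uncountable cofinality, even with conversions, and that the bound two in Theorem A(4) is optimal at every singular cardinal.

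The next theorem turns completeness into an equivalence and settles the first problem of [1].

**Theorem C.** Over ZF, the following are equivalent.

1. The axiom of choice.
2. Every confluent ARS has a decreasing labeling with three labels.
3. Every confluent ARS has a conversion-decreasing labeling over some well-founded order.

So van Oostrom's incompleteness conjecture is equivalent to the failure of choice. For the second problem of [1] we prove the following.

**Theorem D.**

1. Every acyclic, confluent, computably enumerable relation on $\mathbb N$ has a computable decreasing labeling with two labels.
2. There is a finite, linear, confluent term rewriting system such that, for every conversion-decreasing labeling $\ell$, the relation $\ell(e)<\ell(e')$ between steps is undecidable.

**Sources of ideas.** Escapes were introduced by Ivanov [3]. Lemma 2 is a form of [1, Lemma 4.1], and merging finitely many escapes at a fresh element is the escape junction of [1]. The two levels of $D_\kappa$ for singular $\kappa$ reflect the double fans of [1]. Extending labelings along shortest paths comes from [2, 3]. The new ingredient in Theorem B is to fix the target $H$ first and to schedule it so that each element receives all its successors while it can still escape.

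## 2. The contraction construction

In this section we prove (2)⇒(1) of Theorem B.

**Lemma 1.** Let $(B_h)_{h\in H}$ be pairwise disjoint subsets of $A$, with $r_h\in B_h$, such that:

* (a) every element of $B_h$ reaches $r_h$ by a path inside $B_h$;
* (b) whenever $g\Rightarrow h$, there is a step from $r_g$ into $B_h$;
* (c) $\{r_h:h\in H\}$ is cofinal.

Then $A$ contracts onto $H$.

*Proof.* Let $B=\bigcup_h B_h$. For each $a\in B_h\setminus\{r_h\}$, give label 0 to the first step of one shortest path from $a$ to $r_h$ inside $B_h$. For each $a\notin B$, give label 0 to the first step of one shortest path from $a$ to $B$.

Then $\to_0$ is deterministic and terminating, its normal forms are the $r_h$, and $[a]=h$ for $a\in B_h$. For each step $g\Rightarrow h$, give label 1 to one step from $r_g$ into $B_h$. Give all other steps label 2. ∎

An *escape* of $a$ from $T\subseteq A$ is a path $a\to a_1\to\dots\to a_n$, with $n\ge1$, such that $a_1,\dots,a_n\notin T$ and $a_n$ reaches no element of $T$. The element $a$ may lie in $T$. An escape from $T$ is also an escape from every subset of $T$. Call $a$ *$\tau$-free* if it has an escape from every set of size less than $\tau$.

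**Lemma 2.** Let $A$ be directed of cofinality $\kappa$, and let $\tau\le\kappa$ be regular and uncountable. Then every $a\in A$ has a $\tau$-free reduct.

*Proof.* Suppose not. For each reduct $b$ of $a$, choose a set $T_b$ of size less than $\tau$ from which $b$ has no escape. We may assume that $T_b$ consists of reducts of $b$, since other elements do not affect escapes of $b$.

Let $T$ be the least set containing $a$ such that $b\in T$ implies $T_b\subseteq T$. As $\tau$ is regular and uncountable, $|T|<\tau\le\kappa$. Hence some $c$ reaches no element of $T$.

Take a path from $a$ to a common reduct $d$ of $a$ and $c$. Then $d$ reaches no element of $T$, and in particular $d\notin T$. Let $b$ be the last element of the path that lies in $T$. The rest of the path is an escape of $b$ from $T\supseteq T_b$, a contradiction. ∎

**Lemma 3 (scheduling).** Let $H$ satisfy condition (2) of Theorem B. There are a bijective enumeration $(h_\alpha)_{\alpha<\kappa}$ of $H$ and regular uncountable cardinals $\tau_\alpha\le\kappa$ such that
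$$h_\beta\Rightarrow h_\alpha\quad\text{implies}\quad\beta<\alpha<\tau_\beta .$$

*Proof.* Identify the set $H$ with $\kappa$. Write $N(h)$ for the set of successors of $h$, and $\operatorname{Anc}(h)$ for its finite set of ancestors, which includes $h$. For $\gamma<\kappa$, let $H_\gamma$ be the set of all ancestors of elements of
$$\{g:g\le\gamma\}\ \cup\ \bigcup\{N(g):g\le\gamma,\ |N(g)|\le|\gamma|\}.$$
These sets increase with $\gamma$, cover $H$, and are closed under ancestors. Moreover $|H_\gamma|\le|\gamma|+\aleph_0<\kappa$.

Let $m(h)$ be the least $\gamma$ with $h\in H_\gamma$. Well-order $H$ lexicographically by
$$\bigl(m(h),\ |\operatorname{Anc}(h)|,\ h\bigr).$$
Each $H_\gamma$ is an initial segment, so the order type is $\kappa$. Let $(h_\alpha)$ be the increasing enumeration. If $g\Rightarrow h$, then $m(g)\le m(h)$, and $\operatorname{Anc}(g)\subsetneq\operatorname{Anc}(h)$ by acyclicity. So $g$ precedes $h$.

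If $|N(h_\beta)|=\kappa$, then $\kappa$ is regular by hypothesis, and we put $\tau_\beta=\kappa$. Otherwise $N(h_\beta)\subseteq H_\gamma$ for $\gamma=\max(h_\beta,|N(h_\beta)|)<\kappa$. Write $H_\gamma=\{h_\alpha:\alpha<\delta\}$ with $\delta<\kappa$, and put $\tau_\beta=(|\delta|+\aleph_0)^+\le\kappa$. ∎

**Proof of Theorem B, (2)⇒(1).** Let $A$ be directed of cofinality $\kappa$, and let $\{c_\alpha:\alpha<\kappa\}$ be cofinal. Take $h_\alpha$ and $\tau_\alpha$ from Lemma 3. We recursively construct pairwise disjoint finite sets $B_\alpha$ and $\tau_\alpha$-free elements $r_\alpha\in B_\alpha$.

At stage $\alpha$, put
$$S=\bigcup_{\beta<\alpha}B_\beta,\qquad P=\{\beta:h_\beta\Rightarrow h_\alpha\}.$$
Then $|S|\le|\alpha|+\aleph_0<\kappa$, so some $e\in A$ reaches no element of $S$.

The set $P$ is finite. For $\beta\in P$ we have $\beta<\alpha<\tau_\beta$, so $r_\beta$ is already defined and $|S|<\tau_\beta$. Choose an escape of $r_\beta$ from $S$, and call its endpoint $e_\beta$.

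By directedness and Lemma 2, there is a $\tau_\alpha$-free common reduct $r_\alpha$ of $c_\alpha$, $e$, and all $e_\beta$ with $\beta\in P$. Prolong each chosen escape to $r_\alpha$. Let $B_\alpha$ consist of $r_\alpha$ and all non-initial elements of these finitely many paths.

Since neither $e$ nor any $e_\beta$ reaches $S$, the finite set $B_\alpha$ is disjoint from $S$. Each of its elements reaches $r_\alpha$ inside $B_\alpha$. Each $r_\beta$ with $\beta\in P$ has a step into $B_\alpha$. Finally, $c_\alpha\to^*r_\alpha$.

After all stages, the sets $B_{h_\alpha}=B_\alpha$ satisfy the hypotheses of Lemma 1. ∎

## 3. The lattices $D_\kappa$ and strong completeness

We define $D_\kappa$ by cases.

* $D_1$ is one element with no steps.
* $D_{\aleph_0}$ is $\mathbb N$ with the steps $n\Rightarrow n+1$.
* For regular uncountable $\kappa$, the elements are the finite subsets of $\kappa$, and $F\Rightarrow F'$ if and only if $F\subsetneq F'$.
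* For singular $\kappa$, let $\lambda=\operatorname{cf}\kappa$. Fix a partition $(K_i)_{i<\lambda}$ of $\kappa$ into sets of size less than $\kappa$, and write $K_I=\bigcup_{i\in I}K_i$. The elements are the pairs $(I,F)$ of finite sets with $I\subseteq\lambda$ and $F\subseteq K_I$. For distinct elements,
$$(I,F)\Rightarrow(I',F')\quad\text{if and only if}\quad I\subseteq I'\ \text{ and }\ F\subseteq F'\subseteq K_I .$$

In the last case, a step may open new blocks $K_i$, but it may add points only from blocks that were already open.

**Lemma 4.**

1. The reachability order of $D_\kappa$ is a distributive lattice.
2. If $g\Rightarrow h_i$ for $1\le i\le n$, then $h_i\Rightarrow^=h_1\vee\dots\vee h_n$ for each $i$.
3. For uncountable $\kappa$, every reduct of an element is reached in at most two steps, and in at most one if $\kappa$ is regular.
4. For uncountable $\kappa$, $D_\kappa$ satisfies condition (2) of Theorem B and is directed of cofinality $\kappa$.

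*Proof.* Statements 1–3 are immediate unless $\kappa$ is singular, so consider that case. If two elements satisfy $I\subseteq I'$ and $F\subseteq F'$, then
$$(I,F)\Rightarrow^=(I',F)\Rightarrow^=(I',F').$$
So reachability is coordinatewise inclusion, and 3 holds. The elements are closed under coordinatewise union and intersection, because $K_I\cup K_{I'}=K_{I\cup I'}$ and $K_I\cap K_{I'}=K_{I\cap I'}$. This gives 1.

If $(I,F)\Rightarrow(I_i,F_i)$ for all $i$, then $\bigcup_jF_j\subseteq K_I\subseteq K_{I_i}$. This gives 2.

For 4, in both uncountable cases $D_\kappa$ is acyclic and has size $\kappa$, and each element has finitely many ancestors. In the singular case, $(I,F)$ has at most $\lambda+|K_I|<\kappa$ successors. Directedness follows from 1. The elements of a set $X$ have at most $|X|+\aleph_0$ ancestors in total, so every cofinal set has size $\kappa$. ∎

**Proof of Theorem B, (1)⇒(2).** By Lemma 4, the hypothesis gives a contraction of $D_\kappa$ onto $H$. Each step $g\Rightarrow h$ of $H$ gives a nonempty path from $r_g$ to $r_h$ in $D_\kappa$. Hence $H$ is acyclic and its elements have finitely many ancestors. The $r_h$ are cofinal in $D_\kappa$, so $|H|=\kappa$. Finally, $g$ has at most as many successors in $H$ as $r_g$ has in $D_\kappa$. ∎

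The definition of a contraction gives the following lifting property, by induction on $n$:
$$a\to_{01}^*r_h\text{ by a reduction with exactly }n\text{ 1-steps}\iff[a]\Rightarrow^nh. \tag{2}$$

**Lemma 5.** Let $H$ be directed, and suppose that any two successors of an element of $H$ can be joined with at most one step on each side. Then every contraction onto $H$ is a decreasing labeling.

*Proof.* Consider a peak $b\leftarrow_\alpha a\to_\beta c$. We may assume $b\neq c$.

Suppose that $\alpha=2$ or $\beta=2$. By (2) and directedness of $H$, the elements $b,c$ have a common $\to_{01}$-reduct. All labels in this join are below 2, so it is decreasing.

Otherwise $\alpha=\beta=1$, because an element with a 0-step has no other $\to_{01}$-step. Then $[b]$ and $[c]$ are successors of $[a]$. By (2), their join lifts to reductions of the form $\to_0^*\cdot\to_1^=\cdot\to_0^*$, as required. ∎

**Proof of Theorem A.** We label each component $C$ separately. We first show that $C$ contracts onto $D_\kappa$.

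For uncountable $\kappa$, use Theorem B and Lemma 4. For $\kappa=1$, apply Lemma 1 to a cofinal singleton.

For $\kappa=\aleph_0$ we use Klop's cofinal reduction [7]. Let $\{c_n:n\in\mathbb N\}$ be cofinal. By directedness, we can concatenate reductions so that the $n$th ends in a reduct of $c_n$. No element is a reduct of everything, so the resulting sequence is infinite and visits each element finitely often. Let $r_0$ be its first term, and let $r_{n+1}$ be the term after the last occurrence of $r_n$. The $r_n$ are distinct and cofinal, and $r_n\to r_{n+1}$. Apply Lemma 1 with $B_n=\{r_n\}$.

This proves property 1, and the labeling is decreasing by Lemmas 4 and 5. For finite nonempty $X$, put $j(X)=r_h$, where $h=\bigvee_{x\in X}[x]$. By (2), properties 2, 3 and 4 follow from statements 1, 2 and 3 of Lemma 4, respectively. ∎

Other targets give other normal forms for labelings. For example, when $\kappa$ is regular and uncountable, Theorem B and Lemma 5 apply to the hypercube: the finite subsets of $\kappa$, with steps that add one element. So every directed ARS of cofinality $\kappa$ has a decreasing labeling that contracts it onto this hypercube. In that labeling, all $\to_{01}$-reductions with the same endpoints have the same number of 1-steps.

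## 4. Sharpness

The first statement below extends Ivanov's lower bound [3].

**Proposition 6.**

1. For every uncountable $\kappa$, some directed ARS of cofinality $\kappa$ has no conversion-decreasing labeling with labels $0<1$.
2. Let $\kappa$ be singular. In every labeling of $D_\kappa$ whose 0-steps are deterministic and terminating, some pair cannot be joined with at most one nonzero step on each side.

*Proof.* (1) Let $G$ consist of the pairs $(F,x)$ with $F\subseteq\kappa$ finite and $x\in\kappa\setminus F$. Its steps are
$$(F,x)\to(F\cup\{x\},y),\qquad y\in\kappa\setminus(F\cup\{x\}).$$
Distinct successors of an element cannot be joined with at most one step on each side, as their first coordinates show.

Obtain $A$ by inserting a new midpoint into each step of $G$. It is directed, since $(F,x)$ reaches every $(F',y)$ with $F'\supseteq F\cup\{x\}$. It has size $\kappa$ and each element has finitely many ancestors, so its cofinality is $\kappa$.

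Suppose that $A$ has a conversion-decreasing labeling by $0<1$. A peak of two 0-steps must close with at most one step on each side. Distinct midpoints with a common source cannot be joined in this way, so $\to_0$ is deterministic.

Suppose that some $a\in G$ has a 0-step to a midpoint $m$, and let $c$ be the only successor of $m$. Every other step $a\to b$ has label 1. Condition (1) then gives $b\leftrightarrow_0^*m$ or $b\leftrightarrow_0^*c$. By determinism, $b$ reaches one of the countably many $\to_0$-reducts of $m$ and $c$. These have only countably many ancestors, whereas $a$ has $\kappa$ successors. This is a contradiction.

So all steps leaving elements of $G$ have label 1. Map $A$ to $G$ by fixing $G$ and sending each midpoint to its successor. This collapses all 0-steps and sends each 1-step to at most one step. Applied to (1) for a peak with distinct targets, it joins two distinct successors in $G$ with at most one step on each side. This is impossible.

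(2) Fix an element $a$. All 0-reductions are finite and deterministic, and each element has fewer than $\kappa$ successors. Hence fewer than $\kappa$ elements are reachable from $a$ with at most one nonzero step. They do not form a cofinal set, so some $b$ reaches none of them. ∎

## 5. Completeness implies the axiom of choice

We work in ZF. A partial order is well-founded if every nonempty subset has a minimal element. Such an order has an ordinal rank function.

**Proof of Theorem C.** Theorem A gives (1)⇒(2), and (2)⇒(3) is immediate. For (3)⇒(1), let $Z$ be a set that cannot be well-ordered. We construct a confluent ARS with no conversion-decreasing labeling.

*The system.* Let $V=\{(x,y)\in Z^2:x\ne y\}$, and let $G$ be the set of all steps $(x,y)\to(y,z)$ between elements of $V$. For $E\subseteq G$ and $v=(x,y)\in V$, put
$$M(E,v)=\{z\in Z:\ (v,(y,z))\notin E\}.$$
Thus $M(G,v)=\{y\}$. Call $E$ *large* if $M(E,v)$ is well-orderable for every $v$. We do not choose well-orderings of these sets.

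Let $A$ be the disjoint union of the systems $(V,E)$ over all large $E\subseteq G$. Its elements are the pairs $(E,v)$.

*$A$ is confluent.* Fix a large $E$ and $u,v\in V$. A union of two well-orderable sets is well-orderable, so there is $z\in Z\setminus(M(E,u)\cup M(E,v))$. Hence $u$ and $v$ have $E$-successors $u'$ and $v'$ with the same second coordinate $z$. Likewise there is $z'\in Z\setminus(M(E,u')\cup M(E,v'))$. Both $u'$ and $v'$ have an $E$-step to $(z,z')$. So $(V,E)$ is directed, and $E$ is nonempty.

*A labeling selects a deterministic part of each large set.* Suppose that $A$ has a conversion-decreasing labeling. For large $E$, let $m(E)\subseteq E$ consist of the steps whose labels have least rank among the labels used in the component $(V,E)$. This set is nonempty. For other $E$, put $m(E)=\varnothing$.

We claim that $m(E)$ has at most one step leaving each element. Otherwise it contains steps from some $(x,y)$ to $(y,z)$ and $(y,z')$, where $y,z,z'$ are distinct. No label in this component is smaller than either of their labels. So condition (1) reduces to
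$$(y,z)\to^=\cdot\leftarrow^=(y,z').$$
But these two elements are distinct and have first coordinate $y$, while their successors have first coordinates $z$ and $z'$, respectively. This is a contradiction, which proves the claim.

*Iteration.* Define by transfinite recursion
$$E_\alpha=G\setminus\bigcup_{\beta<\alpha}m(E_\beta).$$
Fix $v=(x,y)$. Each $\beta<\alpha$ removes at most one step leaving $v$. Hence $M(E_\alpha,v)\setminus\{y\}$ is the image of a subset of $\alpha$ under a function, and so it is well-orderable.

Thus every $E_\alpha$ is large. The sets $m(E_\alpha)$ are therefore nonempty, and they are pairwise disjoint by construction. So $\alpha\mapsto m(E_\alpha)$ injects every ordinal into the power set of $G$. This contradicts Hartogs' theorem. ∎

The proof also applies if a step may carry several labels, as in the definition used in [1]. In that case, let $m(E)$ consist of the steps having some label of least rank.

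## 6. Computable labelings

A labeling is *computable* if an algorithm returns the label of any given step.

### The acyclic case

We give an effective version of the spanning-forest argument of [2, 11]. For related effective strategies in combinatory logic, see [10].

**Proof of Theorem D(1).** We maintain a finite subsystem $F$ with at most one step leaving each element. By acyclicity, $F$ is a forest whose trees are directed towards their roots. Initially it is empty.

Enumerate the steps of the given relation without repetition. To process $a\to b$, first add $a$ and $b$ to $F$ as isolated elements if they are new. While they lie in trees with different roots $r,r'$, search for paths $P:r\to^*d$ and $P':r'\to^*d$. These exist by confluence. Then extend $F$ as follows.

* If one of the paths meets $F$ after its first element, add its initial segment up to the first such meeting. By acyclicity, this segment ends in a different tree from the one in which it starts.
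* Otherwise $d\notin F$. Add $P$, and add the initial segment of $P'$ up to its first element on $P$.

Either operation preserves determinism and reduces the number of trees by one, so the loop terminates. Now give $a\to b$ label 0 if it belongs to $F$, and label 1 otherwise.

At this point $a$ and $b$ lie in the same tree. By acyclicity $a$ is not its root, so the $F$-step leaving $a$ is already fixed. Consequently the 0-steps are exactly the steps eventually placed in $F$.

Thus $\to_0$ is deterministic, and the endpoints of every step are $\to_0$-convertible. A peak with distinct targets contains a 1-step, and its targets have a common $\to_0$-reduct. The labeling is decreasing. ∎

### A finite system without a computable labeling

The obstruction is that a labeling of a reversible path reveals the direction of its exit.

**Lemma 7.** Let $a_{-1},a_0,a_1,\dots$ be distinct elements of an ARS. Suppose that the steps into or out of the $a_i$ with $i\ge0$ are exactly
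$$a_{-1}\leftarrow a_0\rightleftarrows a_1\rightleftarrows a_2\rightleftarrows\cdots .$$
Given a conversion-decreasing labeling, let $f_i$ be the label of $a_i\to a_{i-1}$ and $g_i$ the label of $a_i\to a_{i+1}$. Then $f_{i+1}<g_i$ for all $i\ge0$.

*Proof.* We use induction on $i$. The peak at $a_i$ gives a conversion with five segments:
$$a_{i+1}\ \leftrightarrow^*_{<g_i}\cdot\to^=_{f_i}\cdot\leftrightarrow^*_{<g_i\,\cup\,<f_i}\cdot\leftarrow^=_{g_i}\cdot\leftrightarrow^*_{<f_i}\ a_{i-1}.$$
Let $e$ be its first step that arrives at $a_{i-1}$. This step comes from $a_i$. Either it is a forward step with label $f_i$, or $i>0$ and it is a backward step with label $g_{i-1}$, which exceeds $f_i$ by induction. So its label is at least $f_i$, and $e$ is not in the fifth segment.

We claim that all steps before $e$ have labels below $g_i$. This is clear if $e$ is in the first or second segment. If $e$ is in the third, its label must be below $g_i$, so $f_i<g_i$. If $e$ is in the fourth, then $g_i=g_{i-1}>f_i$. In these last two cases, all labels in the first three segments are below $g_i$. This proves the claim.

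Some step before $e$ passes from $a_{i+1}$ to $a_i$. Its label is $f_{i+1}$ or $g_i$, and it is below $g_i$. Hence $f_{i+1}<g_i$. ∎

**Proof of Theorem D(2).** Let $U_0,U_1\subseteq\mathbb N$ be disjoint computably enumerable sets that no decidable set separates. Choose deterministic register machines $M_0,M_1$, with disjoint state sets and the same number of registers, such that $M_j$ halts on input $n$ exactly when $n\in U_j$.

*The rules.* Represent a configuration by a term $q(t_1,\dots,t_k)$, where $q$ is the state and each $t_i$ is a numeral $s^n(0)$. An increment instruction becomes a rule
$$q(\dots,x,\dots)\to q'(\dots,s(x),\dots).$$
A test-and-decrement instruction becomes two rules
$$q(\dots,0,\dots)\to q'(\dots,0,\dots),\qquad q(\dots,s(x),\dots)\to q''(\dots,x,\dots).$$
Add a new state $q_*$ and the rules $q_*(\bar x)\to q_j(\bar x)$ for $j=0,1$, where $q_j$ is the initial state of $M_j$. In all these preliminary rules, each variable occurs exactly once on each side.

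We now record the computation history, as in [9]. Give each state symbol one extra argument. For each preliminary rule $\rho:q(\bar u)\to q'(\bar v)$, introduce a unary symbol $\rho$ and put into $\mathcal R$ the two rules
$$q(\bar u,z)\ \rightleftarrows\ q'(\bar v,\rho(z)).$$
For each halting state $q$, also put $q(\bar x,z)\to\bot$ into $\mathcal R$. The system $\mathcal R$ is finite and linear.

*Confluence.* Rewriting at the root is confluent. Indeed, every root step is reversible or ends in the normal form $\bot$. So in a divergence of root reductions, either both ends are $\bot$, or one end reduces back to the source.

Call the state symbols and $\bot$ *heads*. Both sides of every rule have a head at the root and nowhere else. Let $\to_{(d)}$ be rewriting at positions with exactly $d$ heads strictly above them. It acts by root steps on disjoint subterms at fixed positions, so it is confluent.

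For $d<e$, a $\to_{(e)}$-redex is either disjoint from a given $\to_{(d)}$-redex or lies within the value of one of its variables. By linearity, the outer step erases it or keeps one copy, which again has $e$ heads above it. Hence
$$\leftarrow_{(d)}\cdot\to_{(e)}\ \subseteq\ \to_{(e)}^=\cdot\leftarrow_{(d)},$$
so these relations commute. The Hindley–Rosen lemma [8] states that a union of pairwise commuting confluent relations is confluent. Thus $\mathcal R$ is confluent on all terms.

*Undecidability.* Let $t_n=q_*(s^n(0),0,\dots,0)$, with empty history $0$, and let $u_n$ be its successor that starts $M_0$.

Every reduct of $t_n$ other than $\bot$ has no head below the root. So every step into or out of such a reduct is a root step. The top symbol of a nonempty history determines the unique backward step. These reducts therefore form a reversible path, with the run of $M_0$ on one side of $t_n$ and the run of $M_1$ on the other. The only other incident steps lead from halting configurations to $\bot$.

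For $n\in U_0\cup U_1$, exactly one machine halts, so Lemma 7 applies with $a_{-1}=\bot$. It says that, of two opposite steps, the one towards $\bot$ has the smaller label. Thus every conversion-decreasing labeling $\ell$ satisfies
$$n\in U_0\implies\ell(t_n\to u_n)<\ell(u_n\to t_n),$$
$$n\in U_1\implies\ell(u_n\to t_n)<\ell(t_n\to u_n).$$
The set $\{n:\ell(t_n\to u_n)<\ell(u_n\to t_n)\}$ separates $U_0$ from $U_1$, so it is undecidable. Since $t_n$ and $u_n$ are computable from $n$, comparison of labels is undecidable. ∎
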